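# Bounding M2-brane theories with the analytic bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytic bounds on the half- and quarter-BPS OPE coefficients in the stress tensor four-point function of 3d $\mathcal N=8$ SCFTs, using only unitarity, crossing, and superconformal symmetry. The upper bound is the optimal bootstrap bound at every value of the central charge $c_T$, and we find the unique correlator that saturates it. It implies $c_T\ge16$, so the free theory has the smallest central charge. The lower bound is the value in tree-level supergravity. It proves, at order $1/c_T$, the conjecture of Agmon, Chester, and Pufu that M2-brane theories minimize these OPE coefficients. In terms of the mass-deformed sphere free energy, the two bounds read $3<-F''''(0)/F''(0)\le\pi^2/2$.

## 1 Introduction and summary

The numerical conformal bootstrap imposes finitely many crossing constraints, so its bounds only approximate the optimal ones. When a known theory lies near a bound, saturation must be inferred by extrapolation. In this paper we remove the truncation for the short multiplets of 3d $\mathcal N=8$ SCFTs, a class that includes the ABJ(M) theories on $N$ M2-branes [1,2].

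The stress tensor four-point function of these theories was first bootstrapped in [3,4]. It contains three short multiplets: the stress tensor multiplet, a half-BPS multiplet $(B,+)$, and a quarter-BPS multiplet $(B,2)$. Their OPE coefficients obey [3,4]

$$\lambda^2_{\rm Stress}=\frac{256}{c_T},\qquad 4\lambda^2_{\rm Stress}-5\lambda^2_{(B,+)}+\lambda^2_{(B,2)}+16=0,\tag{1.1}$$

where the free theory has $c_T=16$. Agmon, Chester, and Pufu [5] computed these coefficients by localization and found that the ABJ(M) values lie close to the numerical lower bound. They conjectured that all holographic theories saturate this bound at large $c_T$, and that one family does so for all $c_T$.

Later work added numerical and perturbative evidence. Tree-level supergravity agrees with the bounds at order $1/c_T$ [6]. The numerics have become far more precise [7–10], and the short OPE coefficients can now be computed at any $N$ (see [10]). At order $1/c_T^2$, the numerical bounds appear to follow pure $AdS_4$ supergravity rather than M-theory [9]. To our knowledge, none of the bounds on these coefficients has been derived analytically, and even $c_T\ge16$ was known only up to numerical truncation error [3].

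To state our results, we solve (1.1) in terms of one parameter $\kappa$:

$$\lambda^2_{(B,+)}=\frac{16}3+\frac{1024}{9c_T}\Big(1+\frac{\kappa}{\pi^2}\Big),\qquad \lambda^2_{(B,2)}=\frac{32}3-\frac{1024}{9c_T}\Big(4-\frac{5\kappa}{\pi^2}\Big).\tag{1.2}$$

In Lagrangian theories, the formulas of [5] give $\kappa=-F''''(0)/F''(0)$, where $F(m)$ is the mass-deformed free energy on the unit $S^3$. We prove that **every unitary solution of crossing with finite $c_T$ obeys**

$$3<\kappa\le\frac{\pi^2}2,\tag{1.3}$$

or equivalently

$$\boxed{\ \frac{32}3-\frac{1024(4\pi^2-15)}{9\pi^2c_T}\;<\;\lambda^2_{(B,2)}\;\le\;\frac{32}3\Big(1-\frac{16}{c_T}\Big).\ }\tag{1.4}$$

This has three consequences.

1. The upper bound is optimal for every $c_T\ge16$. Exactly one correlator saturates it, and that correlator contains higher-spin currents.
2. Every $\mathcal N=8$ SCFT has $c_T\ge16$, with equality only if its four-point function is the free one.
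3. The optimal lower bound and the large $N$ ABJ(M) values of [5] both equal the left side of (1.4) up to $O(c_T^{-5/3})$. This establishes the large $c_T$ part of the conjecture of [5] at the first nontrivial order.

Our lower bound is not optimal beyond that order. At small $c_T$ the numerical lower bound is stronger, and we do not decide whether any family saturates it for all $c_T$.

Both inequalities come from exact sum rules with non-negative terms. The first is a dispersive sum rule in the spirit of [11–14]. The second is the Lorentzian inversion formula [15] at spin zero, which was applied to this correlator in perturbation theory by continuing in spin [8,9]. We derive both directly from OPE convergence, without assuming any Regge behavior. We borrow the use of Vitali's theorem in lightcone limits from [16], and the form of the superconformal blocks from [17].

Section 2 fixes conventions and proves an estimate used throughout. Sections 3 and 4 derive the upper and lower bounds, Section 5 treats saturation, and Section 6 contains a discussion. The positivity properties of the superconformal blocks are proved in the Appendix.

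## 2 The stress tensor four-point function

### 2.1 Setup

Let $\mathcal O(\vec x,Y)$ be the dimension-one primary of the stress tensor multiplet, in the $\mathbf{35}_c$ of $\mathfrak{so}(8)$. In the conventions of [3,5],

$$\langle\mathcal O\mathcal O\mathcal O\mathcal O\rangle=\frac{(Y_1\cdot Y_2)^2(Y_3\cdot Y_4)^2}{\vec x_{12}^{\,2}\,\vec x_{34}^{\,2}}\,G,\qquad G(z,\bar z;\sigma,\tau)=\sum_{\mathcal M}\lambda_{\mathcal M}^2\,\mathcal G_{\mathcal M},\tag{2.1}$$

with $\lambda_{\rm Id}=1$. The cross-ratios are

$$u=z\bar z,\qquad v=(1-z)(1-\bar z),\qquad \sigma=\alpha\bar\alpha,\qquad \tau=(\alpha-1)(\bar\alpha-1).$$

The multiplets are the identity, the three short multiplets, the semishort $(A,+)_j$ and $(A,2)_j$, and the $(A,0)$ multiplets with $\Delta\ge j+1$. We write $t_{\mathcal M}=\Delta-j$ for the twist of the superconformal primary.

We decompose $G=\sum_rA_rY_r$ and $\mathcal G_{\mathcal M}=\sum_r\mathcal G_{\mathcal M,r}Y_r$, where

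$$\begin{aligned}&Y_1=1,\qquad Y_{28}=\sigma-\tau,\qquad Y_{35}=\sigma+\tau-\tfrac14,\\&Y_{300}=(\sigma-\tau)^2+\cdots,\qquad Y_{567}=\sigma^2-\tau^2+\cdots,\qquad Y_{294}=\sigma^2+\tau^2+4\sigma\tau+\cdots.\end{aligned}$$

The dots have lower degree. We call the last three channels *large*. We use the following four facts.

**(a) Positivity** [18,19]. A conformal block of twist $t$ is a non-negative combination of the functions

$$Z_{p,k}=u^{p+k/2}P_k\Big(\frac{z+\bar z}{2\sqrt u}\Big),\qquad p\in\tfrac t2+\mathbb Z_{\ge0},\quad k\in\mathbb Z_{\ge0},\tag{2.2}$$

and hence of monomials $z^h\bar z^{\bar h}$ with $h,\bar h\in\frac t2+\mathbb Z_{\ge0}$. The same holds with $z$ replaced by $\rho=(1-\sqrt{1-z})/(1+\sqrt{1-z})$. Blocks enter the odd-spin channels $\mathbf{28}$ and $\mathbf{567}$ with negative sign, and the other channels with positive sign. The expansions of $G$ converge for $|z|,|\bar z|<1$ and for $|\rho|,|\bar\rho|<1$, respectively.

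**(b) Content of the superblocks** [3].

- All twists in $\mathcal G_{\mathcal M}$ lie in $t_{\mathcal M}+2\mathbb Z_{\ge0}$. The stress tensor multiplet has $t=1$, and the other short and semishort multiplets have $t=2$.
- The large channels contain only twists $\ge2$. Their only dimension-two operators are the $(B,2)$ and $(B,+)$ primaries, whose blocks begin as $\frac u{16}Y_{300}$ and $\frac u{16}Y_{294}$.
- An $(A,0)$ multiplet with $t>1$ contributes to the $\mathbf{294}$ one block, of twist $t+4$.
- An $(A,0)$ multiplet with $t=1$ is a conserved higher-spin multiplet. It does not contribute to the large channels, and its twist-one part in the $\mathbf{35}_c$ is a current of spin $j+2$.
- The stress tensor multiplet does not contribute to the large channels. Its part in the $\mathbf{35}_c$ is a scalar block beginning as $\frac{\sqrt u}4Y_{35}$.

**(c) Ward identity** [17]. Each superblock obeys $(z\partial_z-\frac12\alpha\partial_\alpha)\mathcal G|_{\alpha=1/z}=0$, and the same with bars. If $\mathcal G=\sum_{m,n=0}^2\mathcal G_{mn}\alpha^m\bar\alpha^n$, with $\mathcal G_{mn}=\mathcal G_{nm}$, this reads

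$$\partial_z\Big[\frac{\mathcal G_{2n}}z+\mathcal G_{1n}+z\,\mathcal G_{0n}\Big]=\frac{\mathcal G_{1n}}{2z}+\mathcal G_{0n},\tag{2.3}$$

and likewise with $z\to\bar z$. The $\mathcal G_{2n}$ involve only the large channels, and $G_{22}=6A_{294}$.

**(d) Crossing.** For $\bar z=z^*$, and elsewhere by analytic continuation,

$$G=\frac uv\tau^2\,G\Big(1-z,1-\bar z;\frac\sigma\tau,\frac1\tau\Big)=G\Big(\frac z{z-1},\frac{\bar z}{\bar z-1};\tau,\sigma\Big)=u\sigma^2\,G\Big(\frac1z,\frac1{\bar z};\frac1\sigma,\frac\tau\sigma\Big).\tag{2.4}$$

These maps take solutions of the Ward identity to solutions.

By a *solution* we mean any $G$ of the form (2.1), with $\lambda_{\mathcal M}^2\ge0$, that obeys (2.4). Two examples are the generalized free field theory (GFFT), with $c_T=\infty$, and the free theory:

$$G_{\rm GFFT}=1+u\sigma^2+\frac uv\tau^2,\qquad G_{\rm free}=G_{\rm GFFT}+4\Big(\sqrt u\,\sigma+\sqrt{\frac uv}\,\tau+\frac u{\sqrt v}\,\sigma\tau\Big).\tag{2.5}$$

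### 2.2 A bound on the OPE

For $z\notin[1,\infty)$, let $z_*\in[0,1)$ be the point with $\rho(z_*)=|\rho(z)|$. Set $h_r=1$ for the large channels and $h_r=\frac12$ for the others. Then, on any sheet around $z=0$ and $\bar z=0$,

$$\sum_{\mathcal M\ne{\rm Id}}\lambda_{\mathcal M}^2\,|\mathcal G_{\mathcal M,r}(z,\bar z)|\le C\,\frac{(z_*\bar z_*)^{h_r}}{(1-z_*)(1-\bar z_*)}.\tag{2.6}$$

Constants $C$ may depend on the solution, but not on $z,\bar z$.

To prove (2.6), note that by (a) the left side is at most its value at $(z_*,\bar z_*)$. For real arguments, the left side divided by $(z\bar z)^{h_r}$ increases in each variable. We may therefore raise both arguments to at least $\frac12$. In that range, crossing writes $A_r$ as $u/v$ times a combination of the bounded functions $A_{r'}(1-z,1-\bar z)$, which gives the claim.

With $s=\sqrt{1-z}$, the definition of $z_*$ also gives

$$z_*\le|z|,\qquad\frac{z_*}{1-z_*}\le|z|\,\frac{(1+|s|)^2}{({\rm Re}\,s)^2},\qquad\frac1{1-z_*}\le\frac{(1+|s|)^4}{({\rm Re}\,s)^2}.\tag{2.7}$$

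## 3 The upper bound

### 3.1 A correlator with two regular OPEs

Consider the coefficient of $u\sigma^2$ in $G$,

$$E(z,\bar z)=\frac{A_{300}+A_{567}+A_{294}}u.$$

It describes $\langle ZW\bar Z\bar W\rangle$, where $Z$ and $W$ are components of $\mathcal O$ with orthogonal polarizations. It is holomorphic on $\Omega\times\Omega$, where $\Omega=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$. Crossing gives $E(z,\bar z)=E(1-z,1-\bar z)$.

By (a) and (b), the coefficient of $u\tau^2$ has a non-negative expansion,

$$\frac{A_{300}-A_{567}+A_{294}}u=\sum p_{h\bar h}\,z^h\bar z^{\bar h},\qquad p_{h\bar h}=p_{\bar hh}\ge0,\quad h,\bar h\ge0,\quad h-\bar h\in\mathbb Z.\tag{3.1}$$

Its first coefficient is

$$p_{00}=\frac{\lambda^2_{(B,2)}+\lambda^2_{(B,+)}}{16}=1-\frac{128}{3\pi^2c_T}\Big(\frac{\pi^2}2-\kappa\Big).\tag{3.2}$$

Our goal is thus to show that $p_{00}\le1$. Set $y=z/(z-1)$. For ${\rm Re}\,z,{\rm Re}\,\bar z<\frac12$ we have $|y|,|\bar y|<1$, and the second relation in (2.4) gives

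$$E=(1-y)(1-\bar y)\sum(-1)^{h-\bar h}\,p_{h\bar h}\,(-y)^h(-\bar y)^{\bar h}.\tag{3.3}$$

We need two properties of $E$ at infinity. First, $E$ is bounded for ${\rm Re}\,z,{\rm Re}\,\bar z\le\frac12$. This follows from (2.6) and (2.7), since there ${\rm Re}\,s\ge|s|/\sqrt2\ge\frac12$. By crossing, $E$ is also bounded when one argument has real part $\frac12$ and the other is anywhere in $\Omega$.

Second,

$$\lim_{R\to+\infty}E\big(\tfrac12+iR,\bar z\big)=1\qquad\text{for all }\bar z\in\Omega.\tag{3.4}$$

For ${\rm Im}\,\bar z<0$, the last relation in (2.4) identifies $E$ with the $\sigma^0\tau^0$ term of $G(1/z,1/\bar z)$. By (2.6), only the identity survives as $1/z\to0$. The functions $E(\frac12+iR,\cdot\,)$ are uniformly bounded on the connected set $\Omega$, so Vitali's theorem extends the limit to all of $\Omega$.

### 3.2 The sum rule

We now integrate out $\bar z$. Define

$$f(z)=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\bar z}{2\pi i}\,\frac{E(z,\bar z)}{\bar z(1-\bar z)}=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,E\Big|_{\bar y=-e^{i\theta}}.\tag{3.5}$$

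This function is bounded and holomorphic on $\Omega$, real on $(0,1)$, and invariant under $z\to1-z$. It is therefore a bounded holomorphic function of $\xi=z(1-z)$ on $\mathbb C\setminus(-\infty,0]$. By (3.4) and dominated convergence, $f\to1$ as $\xi\to+\infty$.

To find its discontinuity, integrate (3.3) over $\bar y=-re^{i\theta}$ with $r<1$. For $\bar h>0$,

$$(-1)^{h-\bar h}\int_{-\pi}^\pi\frac{d\theta}{2\pi}(1+re^{i\theta})(re^{i\theta})^{\bar h}=\frac{\sin\pi h}\pi\int_0^rdw\,w^{\bar h-1}(1-w).$$

Letting $r\to1$ gives

$$f=(1-y)\Bigg[\sum_{h\in\mathbb Z_{\ge0}}p_{h0}\,y^h+\sum_{\bar h>0}p_{h\bar h}\,\frac{\sin\pi h}{\pi\bar h(\bar h+1)}\,(-y)^h\Bigg].\tag{3.6}$$

The limit may be taken term by term. Indeed, (2.6) gives $\sum p_{h\bar h}|y|^hw^{\bar h}\le C/(1-w)$ at fixed $|y|<1$. Multiplying by $1-w$ and integrating over $w$ shows that (3.6) converges absolutely.

It follows that $f\to p_{00}$ as $\xi\to0$. Just above the negative $\xi$ axis we have $0<y<1$ and $(-y)^h=e^{i\pi h}y^h$, so

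$${\rm Im}\,f=(1-y)\sum_{h,\bar h>0}p_{h\bar h}\,\frac{\sin^2\pi h}{\pi\bar h(\bar h+1)}\,y^h\ \ge\ 0.\tag{3.7}$$

Since $f$ is bounded, Cauchy's formula gives, for $\xi_1>\xi_2>0$,

$$f(\xi_1)-f(\xi_2)=\frac1\pi\int_0^\infty d\mu\ {\rm Im}\,f(-\mu+i0)\Big[\frac1{\mu+\xi_2}-\frac1{\mu+\xi_1}\Big].$$

We send $\xi_1\to\infty$ and $\xi_2\to0$ by monotone convergence. Using $d\mu/\mu=(1+y)\,dy/(y(1-y))$, we find

$$1-p_{00}=\sum_{h,\bar h>0}p_{h\bar h}\,\frac{\sin^2\pi h}{\pi^2}\,\frac{2h+1}{h(h+1)\bar h(\bar h+1)}.$$

Symmetrizing in $h\leftrightarrow\bar h$ and inserting (3.2) gives the first sum rule:

$$\frac{\pi^2}2-\kappa=\frac{3c_T}{128}\sum_{h,\bar h>0}p_{h\bar h}\,\sin^2(\pi h)\,\frac{h+\bar h+1}{h(h+1)\bar h(\bar h+1)}.\tag{3.8}$$

Every term is non-negative, so $\kappa\le\pi^2/2$. By (b), the only multiplets that contribute are the $(A,0)$ multiplets with $t>1$ and $t\notin2\mathbb Z$.

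## 4 The lower bound

### 4.1 The leading twist in the $\mathbf{294}_c$ channel

The $(B,+)$ coefficient is contained in

$$\varphi(x)=\lim_{z\to0}\frac{G_{22}(z,x)}{zx}.$$

By (a) and (b), $\varphi$ is holomorphic near $x=0$. Together with the second relation in (2.4), they give

$$\varphi(0)=\frac38\lambda^2_{(B,+)},\qquad\varphi(x)=\frac1{1-x}\,\varphi\Big(\frac x{x-1}\Big).\tag{4.1}$$

We now expand $\varphi$ in the crossed channel. Write $G=\sum\lambda^2_{\mathcal M}G^{\mathcal M}$, where

$$G^{\mathcal M}=\frac uv\tau^2\,\mathcal G_{\mathcal M}\Big(1-z,1-\bar z;\frac\sigma\tau,\frac1\tau\Big),$$

and abbreviate $\|G_{mn}\|=\sum_{\mathcal M\ne{\rm Id}}\lambda^2_{\mathcal M}|G^{\mathcal M}_{mn}|$. Let $S$ be the region $0<|z|\le3$, $|\arg z|\le\frac{3\pi}4$, taken on any sheet around $z=1$. Equations (2.6) and (2.7) give

$$\|G_{mn}\|\le C\,|v|^{-1/2}\qquad\text{for }z,\bar z\in S.\tag{4.2}$$

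This is too weak to control $G_{22}/u$ on the second sheet, but the Ward identity improves it.

Each $G^{\mathcal M}$ obeys (2.3). Integrating that equation from $z$ to $\frac12$ and using (4.2), we get

$$\|G_{2n}\|\le C\,z\log(1/z)\,|1-\bar z|^{-1/2}\qquad\text{for }0<z\le\tfrac12,\ \bar z\in S.\tag{4.3}$$

The same argument in $\bar z$, along a real segment followed by a circular arc, gives

$$\|G_{2n}\|\le C\,|\bar z|\log(1/|\bar z|)\qquad\text{for }0<z\le\tfrac12,\ \bar z\in S,\ |\bar z|\le\tfrac12.\tag{4.4}$$

Now use (2.3) again with $n=2$, noting that (4.3) and (4.4) apply to $G_{12}=G_{21}$ and $G_{02}=G_{20}$. The limit $\varphi_{\mathcal M}(x)=\lim_{z\to0}G^{\mathcal M}_{22}(z,x)/(zx)$ then exists, and

$$x\,\varphi_{\mathcal M}(x)=\Big[2G^{\mathcal M}_{22}+G^{\mathcal M}_{12}+\tfrac12G^{\mathcal M}_{02}\Big]_{z=1/2}-\int_0^{1/2}dz\,\Big(\frac{G^{\mathcal M}_{12}}{2z}+G^{\mathcal M}_{02}\Big).\tag{4.5}$$

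By (4.3), the limit commutes with the sum over multiplets, so

$$\varphi(x)=\frac1{1-x}+\sum_{\mathcal M\ne{\rm Id}}\lambda^2_{\mathcal M}\,\varphi_{\mathcal M}(x).\tag{4.6}$$

This sum converges locally uniformly in the interior of $S$ away from $x=1$. Moreover,

$$\sum_{\mathcal M\ne{\rm Id}}\lambda^2_{\mathcal M}|\varphi_{\mathcal M}(x)|\le\begin{cases}C\,|1-x|^{-1/2},&|x|\ge\frac12,\\ C\log^2(1/|x|),&|x|\le\frac12.\end{cases}\tag{4.7}$$

For the second line, split the integral in (4.5) at $z=|x|$, and use (4.3) below that point and (4.4) above it. Finally, by (b), $\varphi_{\mathcal M}$ acquires the phase $e^{i\pi t_{\mathcal M}}$ when $x$ circles $1$.

### 4.2 Inversion at spin zero

Set $x=1-e^\zeta$ and subtract the GFFT:

$$g(\zeta)=e^{\zeta/2}\varphi(1-e^\zeta)-2\cosh\frac\zeta2.$$

By (4.6), $g$ is holomorphic near every point of ${\rm Re}\,\zeta\le0$ outside $2\pi i\mathbb Z$. By (4.1), it is holomorphic and even near $\zeta=0$. It therefore extends to an even holomorphic function on the strip $|{\rm Im}\,\zeta|<2\pi$.

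This extension is continuous up to the boundary except at $\pm2\pi i$. By (4.7), it grows at most like a squared logarithm at those two points, and it is bounded as ${\rm Re}\,\zeta\to\pm\infty$.

For real $\zeta$, define the even function

$$D(\zeta)=g(\zeta)+\tfrac12g(\zeta+2\pi i)+\tfrac12g(\zeta-2\pi i).$$

For $\zeta<0$ it is the double discontinuity,

$$D=e^{\zeta/2}\sum_{\mathcal M\ne{\rm Id}}2\sin^2\Big(\frac{\pi t_{\mathcal M}}2\Big)\lambda^2_{\mathcal M}\,\varphi_{\mathcal M}.\tag{4.8}$$

We integrate $D$ against $K(\zeta)=\zeta/(2\sinh\frac\zeta2)$. The shifted kernel

$$K(\zeta\mp2\pi i)=-K(\zeta)\pm\frac{\pi i}{\sinh(\zeta/2)}$$

is regular at $\zeta=\pm2\pi i$ and decays exponentially. The contours at ${\rm Im}\,\zeta=\pm2\pi$ can thus be moved to $\mathbb R\pm i0$. The terms proportional to $K$ cancel, leaving

$$\int_{-\infty}^0d\zeta\,KD=\frac12\int_{\mathbb R}d\zeta\,KD=\frac{\pi i}4\Big(\int_{\mathbb R+i0}-\int_{\mathbb R-i0}\Big)\frac{g(\zeta)\,d\zeta}{\sinh(\zeta/2)}=\pi^2g(0).$$

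Returning to the variable $x$, and using (4.7) to exchange the sum and the integral, we obtain

$$\frac38\lambda^2_{(B,+)}-2=\frac2{\pi^2}\sum_{\mathcal M\ne{\rm Id}}\lambda^2_{\mathcal M}\sin^2\Big(\frac{\pi t_{\mathcal M}}2\Big)J_{\mathcal M},\qquad J_{\mathcal M}=\int_0^1\frac{dx}x\log\Big(\frac1{1-x}\Big)\varphi_{\mathcal M}(x).\tag{4.9}$$

The multiplets with $t=2$ drop out. For the others, taking $\alpha,\bar\alpha\to\infty$ in $G^{\mathcal M}$ gives

$$\varphi_{\mathcal M}(x)=\frac1{1-x}\,\lim_{\bar z\to1}\mathcal G_{\mathcal M}(1-x,\bar z;\sigma=1,\tau=0).\tag{4.10}$$

The conformal blocks in (4.10) come with both signs. We show in the Appendix that their sum is nevertheless positive, so that $J_{\mathcal M}>0$ for every $(A,0)$ multiplet.

### 4.3 The stress tensor contribution

The stress tensor superblock (A.6) gives

$$\varphi_{\rm Stress}(x)=\frac1{\pi\sqrt{1-x}}\int_0^x\frac{q(\sqrt w)\,dw}{\sqrt{w(x-w)}},\qquad q(s)=\frac{1+2s}{4(1+s)^2}.$$

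We do the $x$ integral in $J_{\rm Stress}$ first. Writing $-\log(1-x)/x=\int_0^1d\eta/(1-\eta x)$ and $w=s^2$, we have

$$\frac1\pi\int_w^1\frac{-\log(1-x)\,dx}{x\sqrt{(x-w)(1-x)}}=\int_0^1\frac{d\eta}{\sqrt{(1-\eta w)(1-\eta)}}=\frac1s\log\frac{1+s}{1-s}.$$

Therefore

$$J_{\rm Stress}=\frac12\int_0^1ds\,\Big[\frac1s-\frac1{1+s}+\frac1{(1+s)^2}\Big]\log\frac{1+s}{1-s}=\frac12\Big[\frac{\pi^2}4-\frac{\pi^2}{12}+\frac12\Big]=\frac{\pi^2+3}{12}.$$

By (1.2), the left side of (4.9) equals $\lambda^2_{\rm Stress}(\pi^2+\kappa)/(6\pi^2)$. We arrive at the second sum rule:

$$\kappa-3=\frac{3c_T}{64}\sum_{\mathcal M\in(A,0)}\lambda^2_{\mathcal M}\sin^2\Big(\frac{\pi t_{\mathcal M}}2\Big)J_{\mathcal M}.\tag{4.11}$$

Hence $\kappa\ge3$. If $\kappa=3$, every $(A,0)$ multiplet would have even twist, and (3.8) would then give $\kappa=\pi^2/2$. This contradiction shows that $\kappa>3$ and completes the proof of (1.3).

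As a check, the constant $3$ came from the stress tensor superblock alone. It reproduces the $1/c_T$ term that [5] obtained from the ABJM matrix model.

## 5 Saturation of the bounds

### 5.1 The upper bound and the minimal central charge

Since $\lambda^2_{(B,2)}\ge0$, the upper bound in (1.4) implies $c_T\ge16$. For every such $c_T$, the convex combination

$$G=\Big(1-\frac{16}{c_T}\Big)G_{\rm GFFT}+\frac{16}{c_T}\,G_{\rm free}\tag{5.1}$$

is a solution with $\kappa=\pi^2/2$. The bound is therefore optimal.

Conversely, suppose that $\kappa=\pi^2/2$. By (3.8), the large channels contain only even twists, so $E$ has no branch cut starting at $z=0$. By crossing, it has none starting at $z=1$. For ${\rm Re}\,\bar z=\frac12$ it is then a bounded entire function of $z$, and (3.4) gives $E\equiv1$.

Crossing now fixes the coefficients of $1$, $\sigma^2$, and $\tau^2$, so that

$$G-G_{\rm GFFT}=B_1\sigma+B_2\tau+B_3\sigma\tau.$$

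Equation (2.3) with $n=2$ becomes $z(1-z)\partial_zB_3=(1-\frac z2)B_3$, and similarly in $\bar z$. Thus $B_3=c\,u/\sqrt v$ for a constant $c$, and crossing gives $B_1=c\sqrt u$ and $B_2=c\sqrt{u/v}$. The stress tensor coefficient fixes $c=64/c_T$.

So (5.1) is the only solution that saturates the upper bound. In particular, $c_T=16$ forces $G=G_{\rm free}$. Since (5.1) contains the conserved multiplets of the free theory, any SCFT without higher-spin currents obeys both inequalities in (1.4) strictly.

### 5.2 The lower bound and M-theory

Let $\kappa_{\min}(c_T)$ be the infimum of $\kappa$ over all solutions with a given $c_T$. Mixing a solution with the GFFT increases $c_T$ and leaves $\kappa$ unchanged, so $\kappa_{\min}$ is non-increasing.

In our notation, the large $N$ result of [5] for ABJM theory at level $k=1,2$ is

$$\kappa=3+72\Big(\frac2{9\pi^2k^2c_T^2}\Big)^{1/3}+O(1/c_T).\tag{5.2}$$

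Consecutive values of $c_T$ have ratio $1+O(1/N)$. Combining (4.11), monotonicity, and (5.2) at $k=2$ gives

$$3\le\kappa_{\min}(c_T)\le3+\frac{72}{(18\pi^2c_T^2)^{1/3}}+O(1/c_T).\tag{5.3}$$

By (1.2), the optimal bootstrap bound is therefore

$$\min\lambda^2_{(B,2)}=\frac{32}3-\frac{1024(4\pi^2-15)}{9\pi^2c_T}+O(c_T^{-5/3}).$$

All the holographic families saturate it through order $1/c_T$.

For illustration, we convert the exact results of [5] into values of $\kappa$:

| Theory | $c_T$ | $\kappa$ |
|---|---|---|
| Free | $16$ | $\pi^2/2\approx4.93$ |
| ABJ$_1$ | $64/3$ | $2\pi^2/5\approx3.95$ |
| ABJM$^{\rm int}_{3,1}$ | $\approx47.0$ | $\approx3.76$ |
| ABJ$_2$ | $\approx50.4$ | $\approx3.72$ |
| BLG$_k$, $k\to\infty$ | $64$ | $\pi^2/2$ |
| ABJ(M), $N\to\infty$ | $\infty$ | $3$ |

In [5], the limiting BLG point was seen to lie slightly below the numerical upper bound. We now know that it lies exactly on the optimal bound.

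## 6 Discussion

We have shown that the short OPE coefficients of any 3d $\mathcal N=8$ SCFT lie between their values in tree-level supergravity and in a product of free theories. The proof uses no Lagrangian, so it also covers theories for which localization is unavailable.

The sum rule (4.11) says that the full correction to tree-level supergravity is positive at every $N$, including terms that are non-perturbative in $1/N$. At large $N$ this correction is dominated by the $R^4$ term of M-theory, whose sign is therefore required by unitarity and crossing. Adding (3.8) and (4.11) eliminates $\kappa$ and expresses $1/c_T$ as a positive sum over $(A,0)$ multiplets.

The optimal lower bound at finite $c_T$ remains open. Ours becomes trivial below $c_T\approx26.5$, whereas the numerical bound of [5] stays positive down to $c_T\approx22.5$. The results of [9] suggest that $\kappa_{\min}-3$ is of order $1/c_T$, which would mean that M-theory is not extremal at the next order. Proving this would require constructing exact solutions of crossing that lie below the ABJ(M) values.

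## A Positivity of the superconformal blocks

Here we put the solution of the Ward identity found in [17] into a manifestly positive form. See [3,20] for its expansion in conformal blocks.

### A.1 Uniqueness

Consider a solution of (2.3) and its barred version that is a series in $z^h\bar z^{\bar h}$, with $h,\bar h\in h_0+\mathbb Z_{\ge0}$ and $h_0\ge\frac12$. *If $\mathcal G_{22}=0$, and neither $\mathcal G_{12}$ nor $\mathcal G_{11}$ contains a $z^{1/2}$ term, then $\mathcal G=0$.*

To see this, suppose $\mathcal G_{2n}=0$, and set $X=\mathcal G_{1n}$ and $Y=\mathcal G_{0n}$. Then

$$(z\partial_z-\tfrac12)X+z^2\partial_zY=0,$$

and likewise in $\bar z$. If $Y\ne0$, let $z^bY_b(\bar z)$ be its lowest term in $z$. The $z$ equation, together with the absence of $z^{1/2}$ in $X$, shows that $X$ has no $z^b$ term. The $\bar z$ equation then gives $Y_b'=0$. This is impossible, because $Y_b$ contains only positive powers of $\bar z$. Hence $Y=0$, and then $X=0$. Applying this argument for $n=2,1,0$ in turn proves the claim.

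### A.2 Long multiplets

For $0<z<\bar z<1$, define

$$I[a]=\frac1\pi\int_0^zdw\int_z^{\bar z}d\bar w\,\frac{(\bar w-w)\,a(w,\bar w)}{\sqrt{(z-w)(\bar w-z)(\bar z-w)(\bar z-\bar w)}}.$$

For $p>-1$,

$$I[Z_{p,k}]=\gamma_{p,k}\,Z_{p+\frac12,k},\qquad\gamma_{p,k}=\frac{\Gamma(p+1)\,\Gamma(p+k+\frac32)}{\Gamma(p+\frac32)\,\Gamma(p+k+2)}>0.\tag{A.1}$$

To derive this, regard $a$ as a function of the eigenvalues of a positive $2\times2$ matrix, and set it to zero on other symmetric matrices. Changing variables to the eigenvalues of $X-\xi\xi^T$ shows that $I[a](X)=\frac1\pi\int d^2\xi\;a(X-\xi\xi^T)$. Thus $I$ multiplies the matrix Laplace transform by $(\det\Sigma)^{-1/2}$. The $Z_{p,k}$ are zonal functions, and their transforms are [21]

$$\int_{X>0}dX\,e^{-{\rm tr}\,\Sigma X}Z_{p,k}(X)=\sqrt\pi\,\Gamma(p+1)\,\Gamma(p+k+\tfrac32)\,(\det\Sigma)^{-3/2}Z_{p,k}(\Sigma^{-1}).$$

Comparing the transforms of the two sides gives (A.1).

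Let $\mathcal M$ be an $(A,0)$ multiplet with $t>1$. By (a) and (b),

$$(\mathcal G_{\mathcal M})_{22}=u\sum b_{p,k}Z_{p,k},\qquad b_{p,k}\ge0,\quad p\ge\tfrac t2+1.$$

Not all $b_{p,k}$ vanish, by Section A.1. Define the positive function

$$a=\sum\frac{b_{p,k}}{\gamma_{p-\frac12,k}}\,Z_{p-\frac52,k}.$$

This series converges on $(0,1)^2$, since $1/\gamma$ grows only polynomially. Its exponents satisfy $p-\frac52>-1$ precisely because $t>1$. We claim that

$$\mathcal G_{\mathcal M}=u\,I\big[a\,Q(\alpha)Q(\bar\alpha)\big],\qquad Q(\alpha)=(1-\alpha w)(1-\alpha\bar w).\tag{A.2}$$

The integrand on the right depends on $z,\bar z,\alpha,\bar\alpha$ only through

$$\frac{Q(\alpha)\,Q(\bar\alpha)}{\sqrt{|Q(1/z)\,Q(1/\bar z)|}},\tag{A.3}$$

which obeys both Ward identities. The moving endpoints give no boundary terms, since $Q(1/z)$ or $Q(1/\bar z)$ vanishes there.

By (A.1), the right side of (A.2) is a series with exponents at least $t/2>\frac12$, and its $\alpha^2\bar\alpha^2$ coefficient is $(\mathcal G_{\mathcal M})_{22}$. Section A.1 then proves (A.2).

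The point $\sigma=1$, $\tau=0$ corresponds to $\alpha=\bar\alpha=1$, where the integrand contains $a\,Q(1)^2>0$. By Fatou's lemma the limit in (4.10) is positive, so $J_{\mathcal M}>0$.

### A.3 Multiplets of twist one

Define

$$T[b]=\frac1\pi\int_z^{\bar z}\frac{b(w)\,dw}{\sqrt{|(1-w/z)(1-w/\bar z)|}}.$$

Taking $Q(\alpha)=1-\alpha w$ in (A.3) shows that

$$T\big[b(w)(1-\alpha w)(1-\bar\alpha w)\big]\tag{A.4}$$

solves the Ward identities for any $b$. Laplace's integral for the Legendre polynomials gives

$$T[w^n]=Z_{\frac12,n}\ \ (n\ge0),\qquad T[w^{-1}]=1,\qquad T[w^{-2}]=\tfrac12\big(z^{-1}+\bar z^{-1}\big).\tag{A.5}$$

As $z\to0$, we have $Z_{\frac12,n}\to\sqrt z\,\bar z^{\,n+1/2}(\frac12)_n/n!$.

For the stress tensor and conserved multiplets, the $\mathcal G_{2n}$ vanish. By Section A.1, the superblock is then fixed by the $z^{1/2}$ term of $\mathcal G_{11}$, which is twice that of the $\mathbf{35}_c$ channel. A twist-one operator of spin $\ell$ contributes to this term a positive multiple of

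$$\sqrt z\,\bar z^{\,\ell+1/2}\,{}_2F_1\big(\ell+\tfrac12,\ell+\tfrac12;2\ell+1;\bar z\big).$$

In (A.4), on the other hand, $\mathcal G_{11}=T[w^2b]$.

For a conserved multiplet, $\ell=j+2\ge2$. Matching the two expressions shows that $b$ is a power series with positive coefficients. At $\alpha=\bar\alpha=1$ the superblock equals $T[b\,(1-w)^2]$, and so $J_{\mathcal M}>0$.

For the stress tensor multiplet, $\ell=0$, and the normalization in (b) gives $b=1/(2w^2\sqrt{1-w})$. By (A.5), the poles of $b$ add to (A.4) the terms

$$\tfrac14\big(z^{-1}+\bar z^{-1}+1\big)-\tfrac12(\alpha+\bar\alpha).$$

These solve the Ward identities by themselves. Subtracting them leaves a series with exponents at least $\frac12$, which by Section A.1 is the superblock. With $s=\sqrt{1-w}$, it is

$$\mathcal G_{\rm Stress}=T\Big[-\frac1{4(1+s)^2}+\frac\sigma{2(1+s)}+\frac\tau{2s(1+s)}\Big].\tag{A.6}$$

At $\sigma=1$, $\tau=0$ the bracket equals $q(s)$. Substituting into (4.10) and changing variables $w\to1-w$ gives the formula for $\varphi_{\rm Stress}$ used in Section 4.3.
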